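\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\z}{\mathbf z}
\newcommand{\tz}{\tilde{\mathbf z}}
\newcommand{\K}{\mathcal K}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\BVA}{BV^{\A}_2}
\newcommand{\fb}{\bar f}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gradient flows without continuity assumptions]{Gradient flows of linear growth functionals without continuity assumptions}
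\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a pointwise characterisation of the $L^2$ gradient flow of a convex functional of linear growth whose Lagrangian is only measurable in the space variable, and deduce existence and uniqueness of weak solutions. The result holds for systems, with any first-order constant-coefficient operator in place of the gradient. The Neumann problem is treated on arbitrary open sets and the Dirichlet problem on bounded open sets with continuous boundary. The main new tool is that a bounded field with square-integrable divergence has a single Borel representative which turns all of its Anzellotti pairings into pointwise products.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be open and let $\A u=\sum_{i=1}^N A_i\partial_i u$, where $u:\Omega\to\R^m$ and the $A_i$ are constant $k\times m$ matrices. Write $\A^*\z=-\sum_i A_i^T\partial_i\z$ for the formal adjoint. This paper concerns the gradient flow in $L^2$ of
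\begin{equation}\label{eq:F}
F(u)=\int_\Omega f(x,\A u)\,dx,
\end{equation}
with $f$ convex and of linear growth in the second variable. Formally, the flow is
\begin{equation}\label{eq:flow}
\begin{cases}
u_t+\A^*\z=0,\quad \z\in\partial_\xi f(x,\A u) & \text{in } (0,T)\times\Omega;\\
u(0)=u_0 & \text{in }\Omega,
\end{cases}
\end{equation}
together with a Neumann or Dirichlet condition. For $\A=D$ we have $\A^*=-\divi$, and \eqref{eq:flow} includes the total variation flow and the time-dependent minimal surface equation, see \cite{ACM}. The symmetric gradient arises in plasticity, see \cite{KT}. Since $\A u$ is in general only a measure, the difficulty is to say what the inclusion in \eqref{eq:flow} means.

G\'orny and Maz\'on \cite{GM} answered this for scalar $u$, $\A=D$ and bounded Lipschitz $\Omega$. They assume that $f$ is continuous and that its recession function $f^0$ is continuous and symmetric; the requirement on $f^0$ is their condition (A2). They show that the flow is characterised by
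\begin{equation}\label{eq:GM}
u_t=\divi\z,\qquad \z\in\partial_\xi f(x,\nabla u),\qquad \z\cdot D^su=f^0(x,D^su),
\end{equation}
and a condition on the normal trace of $\z$. Meyer \cite{Meyer} treated general $\A$ and measurable $f$ on bounded Lipschitz domains. He proved a dual formula for the relaxation of \eqref{eq:F} and identified the subgradients with the maximisers in that formula. His pointwise description requires continuity assumptions on $f$, and his Dirichlet theory requires $\A$ to be $\mathbb C$-elliptic. Discontinuous one-homogeneous Lagrangians in the scalar case were studied by Amar and Bellettini \cite{AB} and Moll \cite{Moll}.

Our aim is a pointwise characterisation with no regularity in $x$. We assume only the following.

\medskip
\noindent (A) The function $f:\Omega\times\R^k\to\R$ is measurable in $x$ and convex in $\xi$, and there are $c,M>0$ and $0\le\psi\in L^1(\Omega)$ such that
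\[
c|\xi|-\psi(x)\le f(x,\xi)\le M|\xi|+\psi(x).
\]

We construct from $f$ a Borel Lagrangian $\fb$, convex in $\xi$, such that the relaxation of \eqref{eq:F} is $\int\fb(x,\A u)$ and its gradient flow is characterised by
\begin{equation}\label{eq:main}
u_t+\A^*\z=0,\qquad \z\in\partial_\xi\fb(x,\A^au),\qquad \z\cdot\A^su=\fb^0(x,\A^su),
\end{equation}
and the boundary condition (Theorems \ref{thm:N} and \ref{thm:D}). No ellipticity of $\A$ and no symmetry of $f^0$ is needed. For the Neumann problem $\Omega$ is any open set, and for the Dirichlet problem it is any bounded open set with the segment property.

The passage from $f$ to $\fb$ cannot be avoided: for measurable $f$, problem \eqref{eq:GM} may have no solution (Example \ref{ex:cantor}). If $f$ is lower semicontinuous in $x$ and $\psi$ is bounded, then $\fb$ differs from $f$ only on a null set of points $x$. We also compute the subdifferential of the functional $\int f(x,\A u)$ used in \cite{GM}, without relaxing it, for every Borel $f$ (Theorem \ref{thm:G}). One further constraint on $\z$ appears. It is automatic under (A2), so the characterisations of \cite{GM} are special cases. Without (A2) it cannot be omitted, even for continuous $f$ (Example \ref{ex:cont}).

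The obstacle to \eqref{eq:main} is the singular part of the energy. For scalar $u$ and $\A=D$, Bouchitt\'e and Dal Maso \cite{BDM} obtained an integral representation of the relaxed energy in $\Omega$ without continuity in $x$, and in that case the representation in Theorem \ref{thm:N} is essentially theirs. For vector-valued maps, the general theorems of \cite{BFM} in $BV$ and \cite{CFV} in $BD$ allow nonconvex energies, but use continuity under translations to treat the Cantor part. The recent result \cite{DD} assumes instead that the bulk density is independent of $x$.

We remove this obstacle with Theorem \ref{thm:rep}: each bounded field $\z$ with $\A^*\z\in L^2$ has a Borel representative $\tz$ such that the Anzellotti pairing satisfies
\[
(\z,\A w)=\tz\cdot\A w\qquad\text{for all $w$ simultaneously.}
\]
For $\A=D$, the density of the pairing was known as a limit of averages over cylinders or half-balls oriented by $Dw$, and as a pointwise product off the approximate discontinuity set of $\z$; see \cite{CCCM} and the references there. Our proof uses no coarea formula, rank-one theorem or blow-up, which is why it applies to every $\A$. Once it is available, we construct $\fb$ by the method of \cite{BV,BDM}, with countable suprema and partitions of unity. The same tool extends the representation theorem of \cite{BDM} for convex local functionals to systems and to every $\A$ (Theorem \ref{thm:local}).

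Section \ref{sec:pre} contains the representation of the pairing and the construction of $\fb$. The Neumann and Dirichlet problems are solved in Sections \ref{sec:N} and \ref{sec:D}. Section \ref{sec:G} deals with functionals whose singular part is prescribed in advance.

\section{Preliminaries}\label{sec:pre}

\subsection{Functions of bounded $\A$-variation and Anzellotti pairings}

Let $H=L^2(\Omega;\R^m)$, with scalar product $\langle\cdot,\cdot\rangle$, and let
\[
X_2(\Omega)=\{\z\in L^\infty(\Omega;\R^k):\ \A^*\z\in H\},
\]
where $\A^*\z$ is computed in $\Omega$. Functions on $\Omega$ are extended by zero when needed, and $\rho_\varepsilon$ is a standard mollifier supported in $B(0,\varepsilon)$. With $\A[e]=\sum_i e_iA_i$, the product rules are
\begin{equation}\label{eq:product}
\A(\varphi w)=\varphi\,\A w+\A[\nabla\varphi]w,\qquad \A^*(\varphi\z)=\varphi\,\A^*\z-\A[\nabla\varphi]^T\z.
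\end{equation}

The set $\Omega$ has the \emph{segment property} if each point of $\overline\Omega$ has an open neighbourhood $U$ and a vector $e$ with $(\overline\Omega\cap U)+te\subset\Omega$ for $0<t<1$. This holds when $\Omega$ is locally the subgraph of a continuous function. It implies $\LN(\partial\Omega)=0$, because the translates $(\partial\Omega\cap U)+te$ are pairwise disjoint. We work in two settings at once:
\begin{itemize}
\item[(N)] $\Omega$ is any open set, and $O=S=\Omega$;
\item[(D)] $\Omega$ is bounded and has the segment property, $O=\R^N$ and $S=\overline\Omega$.
\end{itemize}
Let $\mathcal M(S)$ be the space of finite $\R^k$-valued Borel measures on $S$, with the total variation norm. We denote by $\BVA(S)$ the space of $w\in H$ for which the distribution $\A w$, computed in $O$, belongs to $\mathcal M(S)$. In setting (D) the measure $\A w$ may charge $\partial\Omega$. Lebesgue decompositions are written $\mu=\mu^a\LN+\mu^s$ and $\A w=\A^aw\,\LN+\A^sw$.

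An \emph{approximating sequence} for $\z\in X_2(\Omega)$ is a sequence $\z_j\in C^\infty(O;\R^k)$, uniformly bounded on $S$, such that $\z_j\to\z$ and $\A^*\z_j\to\A^*\z$ in $L^2(\Omega\cap K)$ for every compact $K\subset O$.

\begin{lemma}\label{lem:approx}
Every $\z\in X_2(\Omega)$ has an approximating sequence with $|\z_j|\le\|\z\|_\infty$ on $S$. It can be chosen so that, for each $x\in S$ and large $j$, the vector $\z_j(x)$ is an average of $\z$ against a probability density on $\Omega\cap B(x,\delta_j)$, where $\delta_j\to0$.
\end{lemma}

\begin{proof}
In setting (N) take $\z_j=\rho_{1/j}*\z$. In setting (D), cover $\overline\Omega$ by finitely many sets $U_l$ with vectors $e_l$ as above. Take $0\le\eta_l\in C_c^\infty(U_l)$ with $\sum_l\eta_l=1$ on $\overline\Omega$. For $j\ge2$, let $\varepsilon_j\in(0,1/j)$ be smaller than the distance from $\R^N\setminus\Omega$ to each of the compact sets $(\overline\Omega\cap\supp\eta_l)+e_l/j$. Put
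\[
R_{j,l}g=(\rho_{\varepsilon_j}*g)(\cdot+e_l/j),\qquad \z_j=\sum_l\eta_lR_{j,l}\z.
\]
We have $R_{j,l}g\to g$ in $L^2$ for $g\in L^2$, and $\A^*R_{j,l}\z=R_{j,l}\A^*\z$ on $\Omega\cap\supp\eta_l$. The claim follows from \eqref{eq:product}, since $\sum_l\nabla\eta_l=0$ in $\Omega$.
\end{proof}

Following \cite{Anz,KT,Meyer}, for $\z\in X_2(\Omega)$ and $w\in\BVA(S)$ we define the distribution
\begin{equation}\label{eq:pairing}
(\z,\A w)(\varphi)=\int_\Omega w\cdot\A^*(\varphi\z)\,dx,\qquad\varphi\in C_c^\infty(O).
\end{equation}
The right-hand side equals $\lim_j\int_S\varphi\,\z_j\cdot d\A w$ for any approximating sequence. By Lemma \ref{lem:approx}, $(\z,\A w)$ is therefore a measure on $S$, and $|(\z,\A w)|\le\|\z\|_\infty|\A w|$.

\subsection{The pairing as a pointwise product}

We call a bounded Borel map $\tz:S\to\R^k$ a \emph{pairing representative} of $\z\in X_2(\Omega)$ if $\tz=\z$ a.e.\ and
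\[
(\z,\A w)=\tz\cdot\A w\quad\text{as measures on $S$, for every } w\in\BVA(S).
\]

\begin{theorem}\label{thm:rep}
Every approximating sequence for $\z\in X_2(\Omega)$ has a subsequence, still denoted $(\z_j)$, such that for every $w\in\BVA(S)$
\begin{equation}\label{eq:cesaro}
\frac{d(\z,\A w)}{d|\A w|}=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\z_j\cdot\frac{d\A w}{d|\A w|}\qquad|\A w|\text{-a.e.\ in }S.
\end{equation}
Moreover, $\z$ has a pairing representative $\tz$ such that $\tz(x)$ is a cluster point of $\frac1n\sum_{j\le n}\z_j(x)$ for every $x\in S$.
\end{theorem}

We compare the sequence with martingale differences, as in the proof of Koml\'os' theorem \cite{Komlos}. That theorem gives a subsequence for one measure. Here one subsequence must serve for all the measures $|\A w|$, uncountably many of which may be mutually singular.

\begin{proof}
{\bf Step 1.} We choose the subsequence. Let $K_j$ be compact sets with $K_j\subset\operatorname{int}K_{j+1}$ and union $O$, and let $r_0=1$. Given $r_{j-1}$, pick the next term $\z_j$ so that
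\begin{equation}\label{eq:fast}
\|\z_j-\z\|_{L^2(\Omega\cap K_j)}+\|\A^*(\z_j-\z)\|_{L^2(\Omega\cap K_j)}\le4^{-j}r_{j-1}.
\end{equation}
Then pick $r_j<r_{j-1}$, an integer power of $1/2$, so that
\begin{equation}\label{eq:osc}
|\z_j(x)-\z_j(y)|\le1/j\qquad\text{for }x,y\in K_j\text{ with }|x-y|\le\sqrt N\,r_j.
\end{equation}

Now fix $w\in\BVA(S)$. Since \eqref{eq:cesaro} is local, we may multiply $w$ by a cut-off function and assume that it has compact support in $O$. Write
\[
\mu=|\A w|,\qquad\A w=P\mu,\qquad(\z,\A w)=\theta\mu,\qquad Y_j=\z_j\cdot P-\theta.
\]
The $Y_j$ are uniformly bounded, and we must show that their Ces\`aro means tend to zero $\mu$-a.e. Below, $j$ is so large that $\supp w\subset K_j$, and $C$ is independent of $j$. By \eqref{eq:product}, \eqref{eq:pairing} and \eqref{eq:fast}, every $\varphi\in C^\infty(\R^N)$ satisfies
\begin{equation}\label{eq:weak}
\Big|\int\varphi Y_j\,d\mu\Big|=\Big|\int_\Omega w\cdot\A^*\big(\varphi(\z_j-\z)\big)\,dx\Big|\le C4^{-j}r_{j-1}\big(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\big).
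\end{equation}

{\bf Step 2.} We choose a filtration adapted to $\mu$. For $a\in[0,1)^N$, let $\mathcal Q_j$ be the partition of $\R^N$ into the cubes $a+r_j(p+[0,1)^N)$, $p\in\mathbb Z^N$. These partitions are nested and generate the Borel $\sigma$-algebra. Put $s_j=2^{-j}r_{j-1}$, and let $T_j(a)$ be the set of points within distance $s_j$ of the boundary of a cube of $\mathcal Q_{j-1}$. For fixed $x$, the set of $a$ with $x\in T_j(a)$ has measure at most $2N2^{-j}$. By Fubini's theorem we can fix $a$ such that
\begin{equation}\label{eq:layers}
\sum_j\mu(T_j(a))<\infty.
\end{equation}
Let $\E_j$ denote averaging with respect to $\mu$ over the cubes of $\mathcal Q_j$, with value zero on $\mu$-null cubes. We split
\begin{equation}\label{eq:split}
Y_j=\E_{j-1}Y_j+(Y_j-\E_jY_j)+d_j,\qquad d_j=\E_jY_j-\E_{j-1}Y_j.
\end{equation}

{\bf Step 3.} We treat the three terms in turn. The function $\sigma=\sign\E_{j-1}Y_j$ is constant on each cube of $\mathcal Q_{j-1}$. Hence $\varphi=\rho_{s_j}*\sigma$ equals $\sigma$ outside $T_j(a)$. Also $|\varphi|\le1$ and $|\nabla\varphi|\le C/s_j$. By \eqref{eq:weak},
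\[
\int|\E_{j-1}Y_j|\,d\mu=\int\sigma Y_j\,d\mu\le C2^{-j}+C\mu(T_j(a)).
\]
This is summable by \eqref{eq:layers}, so $\E_{j-1}Y_j\to0$ $\mu$-a.e.

Next, \eqref{eq:osc} gives
\[
|Y_j-\E_jY_j|\le\frac1j+C|P-\E_jP|+|\theta-\E_j\theta|\qquad\mu\text{-a.e.}
\]
The right-hand side tends to zero $\mu$-a.e.\ by the martingale convergence theorem.

Finally, $d_j$ is constant on the cubes of $\mathcal Q_j$ and $\E_{j-1}d_j=0$. So the $d_j$ are orthogonal in $L^2(\mu)$, and they are uniformly bounded. Thus $\int|\frac1n\sum_{j\le n}d_j|^2d\mu\le C/n$. This bound is summable along $n=l^2$, so the means tend to zero $\mu$-a.e.\ along the squares. Between $l^2$ and $(l+1)^2$ they vary by at most $C/l$, so the whole sequence of means tends to zero. In view of \eqref{eq:split}, this proves \eqref{eq:cesaro}.

{\bf Step 4.} Put $\mathbf m_n=\frac1n\sum_{j\le n}\z_j$. For $x\in S$, the set $\Lambda(x)$ of cluster points of $\mathbf m_n(x)$ is nonempty and compact. For compact $Q\subset\R^k$, the set
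\[
\{x:\Lambda(x)\cap Q\neq\emptyset\}=\{x:\liminf_n\dist(\mathbf m_n(x),Q)=0\}
\]
is Borel. By the measurable selection theorem \cite[Theorem 14.3 and Corollary 14.6]{RW}, there is a Borel map $\tz$ with $\tz(x)\in\Lambda(x)$ for all $x$. By \eqref{eq:fast}, $\z_j\to\z$ a.e., so $\tz=\z$ a.e. By \eqref{eq:cesaro}, $\tz$ is a pairing representative.
\end{proof}

From now on $\tz$ denotes a pairing representative of $\z$. By Lemma \ref{lem:approx} it can be taken bounded by $\|\z\|_\infty$. It is not unique, but $\tz\cdot\A^sw$ is always the singular part of $(\z,\A w)$. This is the meaning of the products with singular measures in \eqref{eq:GM} and \eqref{eq:main}.

\subsection{Function of a measure}

We fix a Borel representative $\psi:S\to[0,\infty)$ of the function in (A). A \emph{Borel Lagrangian} is a Borel function $g:S\times\R^k\to\R$ which, at every $x\in S$, is convex in $\xi$ and satisfies the bounds in (A). Then $g(x,\cdot)$ is $M$-Lipschitz. The recession function $g^0(x,\xi)=\lim_{t\to\infty}g(x,t\xi)/t$ exists at every point, and it is Borel and sublinear in $\xi$. For $\mu\in\mathcal M(S)$ we define the measures
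\[
g^0(x,\mu^s)=g^0\Big(x,\frac{d\mu^s}{d|\mu^s|}\Big)|\mu^s|,\qquad g(x,\mu)=g(x,\mu^a)\LN+g^0(x,\mu^s).
\]
The next lemma is a form of the localisation argument of \cite{BV,BDM}.

\begin{lemma}\label{lem:sup}
Let $g$ be a Borel Lagrangian with $g(x,\xi)=\sup_n[\zeta_n(x)\cdot\xi-b_n(x)]$ on $S\times\R^k$, where $\zeta_n:S\to\R^k$ and $b_n:S\to\R$ are Borel and $b_n$ is integrable. Then $g^0(x,\xi)=\sup_n\zeta_n(x)\cdot\xi$. Given $\mu\in\mathcal M(S)$ and $\varepsilon>0$, there are $\varphi_1,\dots,\varphi_l\in C_c^\infty(O;[0,1])$ with disjoint supports such that
\[
\zeta=\sum_n\varphi_n\zeta_n\qquad\text{and}\qquad b=\sum_n\varphi_nb_n+\Big(1-\sum_n\varphi_n\Big)\psi
\]
satisfy $\int_Sg(x,\mu)\le\int_S\zeta\cdot d\mu-\int_\Omega b\,dx+2\varepsilon$.
\end{lemma}

\begin{proof}
The upper bound on $g$ gives $|\zeta_n|\le M$ and $b_n\ge-\psi$. The formula for $g^0$ follows by letting $t\to\infty$ in
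\[
\zeta_n\cdot\xi-b_n/t\le g(x,t\xi)/t\le\sup_i\zeta_i\cdot\xi+\psi/t.
\]
Let $\lambda_n=\zeta_n\cdot\mu-b_n\LN$. With respect to $\LN+|\mu^s|$, the density of $g(x,\mu)$ is the supremum of the densities of the $\lambda_n$. By monotone convergence, there is a Borel partition $B_1,\dots,B_l$ of $S$ with $\sum_n\lambda_n(B_n)\ge\int_Sg(x,\mu)-\varepsilon$. Put $\omega=\psi\LN+\sum_{n\le l}|\lambda_n|$ and choose compact sets $C_n\subset B_n$ with $\omega(S\setminus\bigcup_nC_n)\le\varepsilon$. Take $\varphi_n$ with disjoint supports and $\varphi_n=1$ on $C_n$. Then $\int\zeta\cdot d\mu-\int b\,dx$ differs from $\sum_n\lambda_n(B_n)$ by at most $\omega(S\setminus\bigcup_nC_n)$.
\end{proof}

\subsection{The effective Lagrangian}

Let $f$ satisfy (A), and let $f^*(x,\zeta)=\sup_\xi[\zeta\cdot\xi-f(x,\xi)]$. Then $f^*\ge-\psi$, $f^*\le\psi$ for $|\zeta|\le c$, and $f^*=+\infty$ for $|\zeta|>M$. Set
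\[
\K=\{\z\in X_2(\Omega):\ f^*(\cdot,\z)\in L^1(\Omega)\}.
\]
We give $\K$ the separable metric induced by the map
\[
\z\mapsto(\z,\A^*\z,f^*(\cdot,\z))\in L^2(\Omega,e^{-|x|}dx;\R^k)\times H\times L^1(\Omega).
\]
Choose a dense sequence $(\z_n)$ in $\K$. Take pairing representatives with $|\tz_n|\le M$, and real-valued Borel representatives $b_n\ge-\psi$ of $f^*(\cdot,\z_n)$ on $S$. We include in the sequence countably many fields in $C_c^\infty(O;\R^k)$, bounded by $c$, whose values at each $x\in S$ are dense in the ball of radius $c$. For these we take $\tz_n=\z_n$ and $b_n\le\psi$ everywhere. The \emph{effective Lagrangian} is
\begin{equation}\label{eq:fbar}
\fb(x,\xi)=\sup_n\big[\tz_n(x)\cdot\xi-b_n(x)\big],\qquad(x,\xi)\in S\times\R^k.
\end{equation}
By construction it is a Borel Lagrangian, and $\fb^0(x,\xi)=\sup_n\tz_n(x)\cdot\xi$.

\begin{proposition}\label{prop:fbar}
Let $w\in\BVA(S)$, $q\in L^1(\Omega;\R^k)$ and $\mu=\A w+q\LN$.
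\begin{itemize}
\item[(a)] If $\z\in\K$, then $\z(x)\cdot\xi-f^*(x,\z(x))\le\fb(x,\xi)\le f(x,\xi)$ for a.e.\ $x$ and all $\xi$.
\item[(b)] If $\z\in\K$, then $\tz\cdot\A^sw\le\fb^0(x,\A^sw)$ as measures.
\item[(c)] We have
\begin{equation}\label{eq:dualformula}
\int_S\fb(x,\mu)=\sup_{\z\in\K}\Big\{\int_S\tz\cdot d\mu-\int_\Omega f^*(x,\z)\,dx\Big\},
\end{equation}
and it suffices to use fields that vanish outside a compact subset of $S$.
\item[(d)] A field $\z\in X_2(\Omega)$ belongs to $\K$ and attains this supremum if and only if
\[
\z\in\partial_\xi\fb(x,\mu^a)\ \text{ a.e.}\qquad\text{and}\qquad\tz\cdot\mu^s=\fb^0(x,\mu^s).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) The second inequality is Young's inequality for the fields $\z_n$. The first holds for each $\z_n$ by definition. For general $\z\in\K$, take terms of the sequence that converge to $\z$ in $\K$. Along a subsequence, the fields and the functions $f^*(\cdot,\z_n)$ converge a.e., and the inequality passes to the limit.

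(b) For $0\le\varphi\in C_c^\infty(O)$ and $\z=\z_n$, the definition of $\fb$ gives
\[
(\z,\A w)(\varphi)-\int_\Omega\varphi f^*(x,\z)\,dx\le\int_S\varphi\,\fb(x,\A w).
\]
By \eqref{eq:pairing} the left-hand side is continuous on $\K$, so this holds for all $\z\in\K$. It is an inequality between measures, and (b) is its singular part.

(c) Parts (a) and (b) give the inequality $\ge$. For the converse, apply Lemma \ref{lem:sup} to \eqref{eq:fbar} and put $\z=\sum_n\varphi_n\z_n\in X_2(\Omega)$. Since $(\varphi_n\z_n,\A w)=\varphi_n(\z_n,\A w)$, the map $\zeta=\sum_n\varphi_n\tz_n$ is a pairing representative of $\z$. By convexity and $f^*(x,0)\le\psi$, we have $f^*(\cdot,\z)\le b$. Thus $\z\in\K$, and $\z$ gives a value within $2\varepsilon$ of $\int_S\fb(x,\mu)$.

(d) Let $\z\in\K$ attain the supremum. By (a) and (b), $\tz\cdot\mu^s=\fb^0(x,\mu^s)$ and $\z\cdot\mu^a-f^*(x,\z)=\fb(x,\mu^a)$ a.e. The last identity and (a) give $\z\in\partial_\xi\fb(x,\mu^a)$. Conversely, this inclusion and $\fb\le f$ imply
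\[
-\psi\le f^*(x,\z)\le\sup_\xi[\z\cdot\xi-\fb(x,\xi)]=\z\cdot\mu^a-\fb(x,\mu^a)\qquad\text{a.e.}
\]
Hence $\z\in\K$. Integrating and adding the identity for the singular parts shows that $\z$ attains the supremum.
\end{proof}

By (a) and (b), the values of $\fb$ for a.e.\ $x$ and the measures $\fb^0(x,\A^sw)$ do not depend on the choices made in \eqref{eq:fbar}.

\begin{remark}\label{rem:usc}
Suppose that $f$ is a Borel Lagrangian and that $f^0(\cdot,\xi)$ is upper semicontinuous on $S$ for each $\xi$. If $\z\in\K$, then $\z(y)\cdot\xi\le f^0(y,\xi)$ for a.e.\ $y$ and all $\xi$, because $f^*(y,\z(y))$ is finite. So the sequence of Lemma \ref{lem:approx} satisfies $\limsup_j\z_j(x)\cdot\xi\le f^0(x,\xi)$ on $S\times\R^k$. By Theorem \ref{thm:rep}, $\tz\cdot\A^sw\le f^0(x,\A^sw)$ for all $w\in\BVA(S)$. Applying this to each $\z_n$ gives $\fb^0(x,\A^sw)\le f^0(x,\A^sw)$.
\end{remark}

\section{The Neumann problem}\label{sec:N}

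In this section we are in setting (N), so $\Omega$ is any open set, and $f$ satisfies (A). The choice $\Omega=\R^N$ gives the Cauchy problem. Let
\begin{gather*}
W(\Omega)=\{w\in H:\ \A w\in L^1(\Omega;\R^k)\},\\
X_2^0(\Omega)=\Big\{\z\in X_2(\Omega):\ \int_\Omega\z\cdot\A w\,dx=\langle w,\A^*\z\rangle\ \text{ for all }w\in W(\Omega)\Big\}.
\end{gather*}
The Neumann condition for \eqref{eq:flow} is $\z\in X_2^0(\Omega)$. For $\A=D$ and bounded Lipschitz $\Omega$, Anzellotti's Green formula \cite{Anz} shows that it means $[\z,\nu_\Omega]=0$. Every $\z\in X_2(\Omega)$ with compact support in $\Omega$ lies in $X_2^0(\Omega)$: take $\varphi=1$ near the support in \eqref{eq:pairing}.

Let $F_{\mathcal N}$ be given by \eqref{eq:F} on $W(\Omega)$ and by $+\infty$ elsewhere in $H$. We shall prove that its lower semicontinuous envelope is
\[
\mathcal F_{\mathcal N}(u)=\begin{cases}\displaystyle\int_\Omega\fb(x,\A u)&\text{if }u\in\BVA(\Omega);\\+\infty&\text{otherwise,}\end{cases}
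\]
and that the subdifferential of $\mathcal F_{\mathcal N}$ is the following operator.

\begin{definition}\label{def:AN}
A pair $(u,v)\in H\times H$ belongs to $\mathcal A_{\mathcal N}$ if $u\in\BVA(\Omega)$ and there is $\z\in X_2^0(\Omega)$ such that
\begin{gather*}
\A^*\z=v\quad\text{in }\Omega;\\
\z\in\partial_\xi\fb(x,\A^au)\quad\text{a.e.\ in }\Omega;\\
\tz\cdot\A^su=\fb^0(x,\A^su)\quad\text{as measures on }\Omega.
\end{gather*}
\end{definition}

We need a Green formula and a version of Fenchel--Rockafellar duality. Both are standard, and we include the short proofs.

\begin{lemma}\label{lem:green}
If $\z\in X_2^0(\Omega)$ and $u\in\BVA(\Omega)$, then $\int_\Omega\tz\cdot d\A u=\langle u,\A^*\z\rangle$.
\end{lemma}

\begin{proof}
Let $(\eta_i)_{i\ge1}\subset C_c^\infty(\Omega;[0,1])$ be a locally finite partition of unity, and let $\delta>0$. Put $u_\delta=\sum_i\rho_{\varepsilon_i}*(\eta_iu)$. Here $\varepsilon_i$ is so small that the supports remain compact and locally finite in $\Omega$, and mollification changes $\eta_iu$ in $L^2$ and $\A[\nabla\eta_i]u$ in $L^1$ by at most $2^{-i}\delta$. Since $\sum_i\nabla\eta_i=0$, we get $\|u_\delta-u\|_H\le\delta$ and $\|\A u_\delta\|_{L^1}\le|\A u|(\Omega)+\delta$. For $\varphi\in C_c^\infty(\Omega;[0,1])$ the field $(1-\varphi)\z$ lies in $X_2^0(\Omega)$. Therefore
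\[
|\langle u,\A^*\z\rangle-(\z,\A u)(\varphi)|=\lim_{\delta\to0}\Big|\int_\Omega(1-\varphi)\z\cdot\A u_\delta\,dx\Big|\le\|\z\|_\infty\int_\Omega(1-\varphi)\,d|\A u|,
\]
where we used $\liminf_\delta\int\varphi|\A u_\delta|\,dx\ge\int\varphi\,d|\A u|$. Now let $\varphi\uparrow1$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $U\subset H$ be a linear subspace, $V$ a normed space, $T:U\to V$ linear, and $E:V\to\R$ convex and continuous. Let $v\in H$ and suppose that $\gamma=\sup_{w\in U}[\langle v,w\rangle-E(Tw)]$ is finite. Then there is $L\in V^*$ with $L(Tw)=\langle v,w\rangle$ for all $w\in U$ and $L-\gamma\le E$ on $V$.
\end{lemma}

\begin{proof}
The affine set $\{(Tw,\langle v,w\rangle-\gamma):w\in U\}$ does not meet the open convex set $\{(p,t):t>E(p)\}$. By the Hahn--Banach theorem, it lies in a closed hyperplane that does not meet this open set. As $E$ is finite everywhere, the hyperplane is not vertical. It contains $(0,-\gamma)$, so it is the graph of $L-\gamma$ for some $L\in V^*$.
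\end{proof}

\begin{theorem}\label{thm:N}
Let $\Omega$ be open and let $f$ satisfy {\rm(A)}. Then $\mathcal F_{\mathcal N}$ is the lower semicontinuous envelope of $F_{\mathcal N}$ in $H$,
\[
\partial\mathcal F_{\mathcal N}=\mathcal A_{\mathcal N},
\]
and this operator has dense domain.
\end{theorem}

\begin{proof}
{\bf Step 1.} As in the duality arguments of \cite{BDM,GM,Meyer}, we first compute the conjugate. We claim that, with $\min\emptyset=+\infty$,
\begin{equation}\label{eq:conjN}
F_{\mathcal N}^*(v)=\min\Big\{\int_\Omega f^*(x,\z)\,dx:\ \z\in\K\cap X_2^0(\Omega),\ \A^*\z=v\Big\}.
\end{equation}
For each such $\z$, Young's inequality gives $F_{\mathcal N}^*(v)\le\int f^*(x,\z)\,dx$. Conversely, let $F^*_{\mathcal N}(v)<\infty$. Apply Lemma \ref{lem:dual} with $U=W(\Omega)$, $V=L^1(\Omega;\R^k)$, $T=\A$ and $E(p)=\int f(x,p)\,dx$. The conjugate of $E$ on $L^\infty$ is $\int f^*(x,\cdot)\,dx$, see \cite[Theorem 14.60]{RW}. We obtain $\z\in L^\infty$ such that
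\[
\int_\Omega\z\cdot\A w\,dx=\langle v,w\rangle\quad\text{for all }w\in W(\Omega),\qquad\int_\Omega f^*(x,\z)\,dx\le F_{\mathcal N}^*(v).
\]
Hence $\A^*\z=v$ and $\z\in\K\cap X_2^0(\Omega)$, which proves \eqref{eq:conjN}.

{\bf Step 2.} The functional $F_{\mathcal N}$ is convex and bounded below, so its envelope is
\[
F_{\mathcal N}^{**}(u)=\sup_{\z\in\K\cap X_2^0(\Omega)}\Big\{\langle u,\A^*\z\rangle-\int_\Omega f^*(x,\z)\,dx\Big\}.
\]
For $u\in\BVA(\Omega)$ this equals $\int_\Omega\fb(x,\A u)$ by Lemma \ref{lem:green} and Proposition \ref{prop:fbar}(c), because compactly supported fields lie in $X_2^0(\Omega)$. If the envelope is finite at some $u\in H$, then by (A) $u$ is a limit of functions $u_j$ with $\A u_j$ bounded in $L^1$, so $u\in\BVA(\Omega)$. Thus $F_{\mathcal N}^{**}=\mathcal F_{\mathcal N}$.

{\bf Step 3.} We have $v\in\partial\mathcal F_{\mathcal N}(u)$ if and only if $\mathcal F_{\mathcal N}(u)=\langle u,v\rangle-F_{\mathcal N}^*(v)$. By \eqref{eq:conjN} and Lemma \ref{lem:green}, this holds if and only if $u\in\BVA(\Omega)$ and some $\z\in\K\cap X_2^0(\Omega)$ with $\A^*\z=v$ attains the supremum in \eqref{eq:dualformula} for $\mu=\A u$. By Proposition \ref{prop:fbar}(d), this means $(u,v)\in\mathcal A_{\mathcal N}$.

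Finally, $D(\partial\mathcal F_{\mathcal N})$ is dense in $D(\mathcal F_{\mathcal N})$ by \cite[Proposition 2.11]{Brezis}, and $D(\mathcal F_{\mathcal N})$ contains $C_c^\infty(\Omega;\R^m)$.
\end{proof}

\begin{definition}\label{def:solN}
A \emph{weak solution} of the Neumann problem for \eqref{eq:flow} is a function $u\in C([0,T];H)\cap W^{1,2}_{loc}(0,T;H)$ with $u(0)=u_0$ and $(u(t),-u_t(t))\in\mathcal A_{\mathcal N}$ for a.e.\ $t$. Explicitly, for a.e.\ $t$ we require $u(t)\in\BVA(\Omega)$ and a field $\z(t)\in X_2^0(\Omega)$ satisfying \eqref{eq:main}.
\end{definition}

The subdifferential of a proper, convex, lower semicontinuous functional is maximal monotone. It generates a unique solution in the above class from every point in the closure of its domain \cite[Theorem 3.2]{Brezis}. Theorem \ref{thm:N} therefore gives the following result.

\begin{theorem}\label{thm:existN}
Let $\Omega$ be open and let $f$ satisfy {\rm(A)}. For every $u_0\in H$ and $T>0$, the Neumann problem has exactly one weak solution.
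\end{theorem}

Some lower bound in (A) is necessary here, since for $f=0$ the flow is constant in time and need not enter $BV$. The next example shows that $\fb$ cannot be replaced by $f$.

\begin{example}\label{ex:cantor}
Let $\Omega=(0,1)^N$, $m=1$ and $\A=D$. Let $\Sigma\subset(0,1)$ be a compact nowhere dense set of positive measure. Take $f(x,\xi)=a(x)|\xi|$ with $a(x)=1+\chi_\Sigma(x_1)$, so that $\K=\{\z\in X_2(\Omega):|\z|\le a\}$.

Write $x=(x_1,x')$ and let $z^1$ be the first component of $\z\in\K$. For $0\le\varphi\in C_c^\infty((0,1)^{N-1})$, the function $x_1\mapsto\int z^1\varphi\,dx'$ has its derivative in $L^2$, so it is continuous. Its modulus is at most $\int\varphi\,dx'$ on the dense open set $(0,1)\setminus\Sigma$, hence everywhere. Thus $|z^1|\le1$ a.e. On the other hand, constant fields and the fields $(\zeta_1,\chi_\Sigma(x_1)\zeta')$ are divergence free. By \eqref{eq:fbar} and Proposition \ref{prop:fbar}(a),
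\[
\fb(x,\xi)=\max\{\zeta\cdot\xi:\ |\zeta|\le a(x),\ |\zeta_1|\le1\}\qquad\text{for a.e.\ }x.
\]
For $u_0(x)=x_1$ and $s=\sqrt{2t}<1/2$, direct substitution shows that the weak solution is
\[
u(t,x)=\min\{\max\{x_1,s\},1-s\},\qquad\z(t,x)=\min\Big\{\frac{x_1}s,\,1,\,\frac{1-x_1}s\Big\}e_1.
\]
Suppose that \eqref{eq:GM}, with the original $f$ and the Neumann condition, had a solution with this initial datum in the class of Definition \ref{def:solN}. Since $a$ is upper semicontinuous, Remark \ref{rem:usc} and $\fb\le f$ show that its fields would attain the supremum in \eqref{eq:dualformula}. It would then be a weak solution, hence equal to $u$. For small $t$ this forces $z^1=2$ on a set of positive measure, which is impossible.
\end{example}

\begin{example}
Let $\Omega$ be bounded and let $\A$ be the symmetric gradient. Let $C(x)$ be a measurable family of closed convex sets of symmetric matrices with $\overline B(0,c)\subset C(x)\subset\overline B(0,M)$. The Hencky-type Lagrangian $f(x,\xi)=\max_{\zeta\in C(x)}[\zeta\cdot\xi-\frac12|\zeta|^2]$ satisfies (A). So Theorem \ref{thm:N} gives a pointwise law for the stress $\z$ on the whole strain measure, including its Cantor part, for an arbitrary measurable arrangement of materials.
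\end{example}

\section{The Dirichlet problem}\label{sec:D}

We now pass to setting (D), so $\fb$ is defined on $\overline\Omega\times\R^k$. The boundary datum is a function $h\in W(\Omega)$, and we put $q=\A h\in L^1(\Omega;\R^k)$, computed in $\Omega$. Note that $\fb$ does not depend on $h$. For general $\A$ there is no trace operator, so we record the boundary values in the measure
\[
\A_hu=\A(u-h)+q\LN\in\mathcal M(\overline\Omega),\qquad u\in h+\BVA(\overline\Omega).
\]
Here $u-h$ is extended by zero and differentiated in $\R^N$. Inside $\Omega$ we have $\A_hu=\A u$.

Let $F_h$ be given by \eqref{eq:F} on $h+C_c^\infty(\Omega;\R^m)$ and by $+\infty$ elsewhere in $H$. Set
\[
\mathcal F_h(u)=\begin{cases}\displaystyle\int_{\overline\Omega}\fb(x,\A_hu)&\text{if }u\in h+\BVA(\overline\Omega);\\+\infty&\text{otherwise.}\end{cases}
\]

\begin{definition}
A pair $(u,v)\in H\times H$ belongs to $\mathcal A_h$ if $u\in h+\BVA(\overline\Omega)$ and there is $\z\in X_2(\Omega)$ such that
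\begin{gather}
\A^*\z=v\quad\text{in }\Omega;\notag\\
\z\in\partial_\xi\fb(x,\A^au)\quad\text{a.e.\ in }\Omega;\notag\\
\tz\cdot(\A_hu)^s=\fb^0(x,(\A_hu)^s)\quad\text{as measures on }\overline\Omega.\label{eq:singD}
\end{gather}
\end{definition}

The boundary condition is the restriction of \eqref{eq:singD} to $\partial\Omega$. Example \ref{ex:bc} puts it in a more familiar form.

\begin{theorem}\label{thm:D}
Let $\Omega$ be bounded with the segment property, let $f$ satisfy {\rm(A)} and let $h\in W(\Omega)$. Then $\mathcal F_h$ is the lower semicontinuous envelope of $F_h$ in $H$,
\[
\partial\mathcal F_h=\mathcal A_h,
\]
and this operator has dense domain.
\end{theorem}

\begin{proof}
{\bf Step 1.} Put $G(w)=F_h(h+w)$ and
\begin{equation}\label{eq:J}
J(\z)=\int_\Omega\big(f^*(x,\z)-\z\cdot q\big)\,dx.
\end{equation}
Then $J$ is the conjugate of $E(p)=\int_\Omega f(x,p+q)\,dx$ on $V=L^1(\Omega;\R^k)$. Young's inequality gives $G^*(\A^*\z)\le J(\z)$ for $\z\in\K$. If $G^*(v)<\infty$, Lemma \ref{lem:dual} with $U=C_c^\infty(\Omega;\R^m)$ and $T=\A$ gives $\z\in L^\infty$ with $\A^*\z=v$ and $J(\z)\le G^*(v)$. Hence
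\begin{equation}\label{eq:conjD}
G^*(v)=\min\{J(\z):\ \z\in\K,\ \A^*\z=v\}.
\end{equation}

{\bf Step 2.} Taking $\varphi=1$ near $\overline\Omega$ in \eqref{eq:pairing}, we get
\begin{equation}\label{eq:greenD}
\langle w,\A^*\z\rangle=\int_{\overline\Omega}\tz\cdot d\A w\qquad\text{for }\z\in X_2(\Omega),\ w\in\BVA(\overline\Omega).
\end{equation}
For such $w$ and $u=h+w$, formulas \eqref{eq:conjD}, \eqref{eq:greenD} and \eqref{eq:dualformula} give
\[
G^{**}(w)=\sup_{\z\in\K}\Big\{\int_{\overline\Omega}\tz\cdot d\A_hu-\int_\Omega f^*(x,\z)\,dx\Big\}=\mathcal F_h(u).
\]
The functional $G^{**}$ is the envelope of $G$. If it is finite at some $w\in H$, then by (A) $w$ is a limit of functions $w_j\in C_c^\infty(\Omega;\R^m)$ with $\A w_j$ bounded in $L^1(\R^N)$, so $w\in\BVA(\overline\Omega)$. Thus $G^{**}=\mathcal F_h(h+\cdot)$ on $H$.

{\bf Step 3.} We have $v\in\partial\mathcal F_h(u)$ if and only if $\mathcal F_h(u)=\langle u-h,v\rangle-G^*(v)$. By \eqref{eq:conjD} and \eqref{eq:greenD}, this holds if and only if $u-h\in\BVA(\overline\Omega)$ and some $\z\in\K$ with $\A^*\z=v$ attains the supremum in Step 2. By Proposition \ref{prop:fbar}(d), this means $(u,v)\in\mathcal A_h$. Density follows as in Theorem \ref{thm:N}, since $D(\mathcal F_h)$ contains $h+C_c^\infty(\Omega;\R^m)$.
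\end{proof}

\begin{definition}
A \emph{weak solution} of the Dirichlet problem for \eqref{eq:flow} with datum $h$ is a function $u\in C([0,T];H)\cap W^{1,2}_{loc}(0,T;H)$ with $u(0)=u_0$ and $(u(t),-u_t(t))\in\mathcal A_h$ for a.e.\ $t$.
\end{definition}

Combining Theorem \ref{thm:D} with \cite[Theorem 3.2]{Brezis}, we obtain well-posedness.

\begin{theorem}
Under the assumptions of Theorem \ref{thm:D}, for every $u_0\in H$ and $T>0$ the Dirichlet problem has exactly one weak solution.
\end{theorem}

\begin{example}\label{ex:bc}
Let $\Omega$ be Lipschitz and $\A=D$, with any $m$. Every datum in $L^1(\partial\Omega;\R^m)$ is then admissible. Indeed, write it as a series of Lipschitz functions $h_j$ on $\R^N$ with $\sum_j\|h_j\|_{L^1(\partial\Omega)}<\infty$. For sufficiently small $\delta_j$, the function $h=\sum_jh_j\,(1-\dist(\cdot,\partial\Omega)/\delta_j)_+$ lies in $W^{1,1}\cap L^2$ and has the given trace.

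The domain of $\mathcal F_h$ is $BV(\Omega;\R^m)\cap H$, and
\[
\mathcal F_h(u)=\int_\Omega\fb(x,Du)+\int_{\partial\Omega}\beta(x,h-u)\,d\mathcal H^{N-1},\qquad\beta(x,a)=\fb^0(x,a\otimes\nu_\Omega(x)).
\]
Formula \eqref{eq:greenD} for smooth $w$ shows that $\tz\nu_\Omega=[\z,\nu_\Omega]$ $\mathcal H^{N-1}$-a.e.\ on $\partial\Omega$. For $\z\in\K$, Proposition \ref{prop:fbar}(b) with constant $w$ gives $[\z,\nu_\Omega]\cdot a\le\beta(x,a)$ for all $a\in\R^m$. The boundary part of \eqref{eq:singD} is therefore
\[
[\z,\nu_\Omega]\in\partial_a\beta(x,h-u)\qquad\mathcal H^{N-1}\text{-a.e.\ on }\partial\Omega.
\]
For $m=1$ and symmetric $\fb^0$, this is the condition $[\z,\nu_\Omega]\in\sign(h-u)\fb^0(x,\nu_\Omega)$, in the form used in \cite{GM}.
\end{example}

\begin{remark}
Theorem \ref{thm:D} fails for general bounded open sets. Take $\Omega=(-1,0)\cup(0,1)$, $\A=D$, $f=|\xi|$ and $h=0$. The envelope of $F_h$ equals $4$ at both $\chi_{\{|x|<1/2\}}$ and $\chi_{\{1/4<|x|<1/2\}}$. For any Borel Lagrangian $g$, however, $\int_{\overline\Omega}g(x,\A_hu)$ is larger at the second function by at least $2c$.
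\end{remark}

\section{Functionals with a prescribed singular part}\label{sec:G}

So far the singular part of the energy was produced by relaxation. In \cite{GM} it is instead prescribed by $f^0$. We now study this functional for an arbitrary Borel Lagrangian $f$, in both settings. In setting (N) put $h=0$, $q=0$, $\A_h=\A$ and $Z=X_2^0(\Omega)$. In setting (D) put $Z=X_2(\Omega)$. By Lemma \ref{lem:green} and \eqref{eq:greenD},
\begin{equation}\label{eq:green}
\langle w,\A^*\z\rangle=\int_S\tz\cdot d\A w\qquad\text{for }\z\in Z,\ w\in\BVA(S).
\end{equation}
Define $\mathcal G(u)=\int_Sf(x,\A_hu)$ for $u\in h+\BVA(S)$, and $\mathcal G=+\infty$ elsewhere in $H$. This functional is convex but need not be lower semicontinuous. To find its subdifferential we apply duality in the space of measures.

\begin{lemma}\label{lem:measures}
Let $E:\mathcal M(S)\to\R$ be convex and $M$-Lipschitz. Let $w_0\in\BVA(S)$ and $v\in H$ satisfy $E(\A w)-E(\A w_0)\ge\langle v,w-w_0\rangle$ for all $w\in\BVA(S)$. Then there is $\z\in Z$ with $\A^*\z=v$ and $\|\z\|_\infty\le M$ such that
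\begin{equation}\label{eq:perturb}
E(\A w_0+\sigma)-E(\A w_0)\ge\int_S\tz\cdot d\sigma
\end{equation}
whenever $\sigma\in L^1(\Omega;\R^k)$, or $\sigma=\chi_B\A w$ with $B\subset S$ Borel and $w\in\BVA(S)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dual} with $U=\BVA(S)$, $V=\mathcal M(S)$ and $T=\A$. Here $\gamma=\langle v,w_0\rangle-E(\A w_0)$. So we obtain a subgradient $L$ of $E$ at $\A w_0$ with $L(\A w)=\langle v,w\rangle$ for all $w\in U$, and $\|L\|\le M$. The restriction of $L$ to $L^1$ is given by a field $\z\in L^\infty$. Testing with $w\in W(\Omega)$ in setting (N), and with $w\in C_c^\infty(\Omega;\R^m)$ in setting (D), gives $\A^*\z=v$ and $\z\in Z$. For $\varphi\in C_c^\infty(O)$, by \eqref{eq:product},
\[
L(\varphi\,\A w)=\langle v,\varphi w\rangle-\int_\Omega\z\cdot\A[\nabla\varphi]w\,dx=(\z,\A w)(\varphi)=\int_S\varphi\,\tz\cdot d\A w.
\]
Both ends are continuous in $\varphi\in L^1(|\A w|)$, so they agree for $\varphi=\chi_B$. Thus $L(\sigma)=\int\tz\cdot d\sigma$ for all the measures $\sigma$ in the statement.
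\end{proof}

\begin{theorem}\label{thm:G}
Let $f$ be a Borel Lagrangian, $u\in h+\BVA(S)$ and $\mu=\A_hu$.
\begin{itemize}
\item[(i)] We have $v\in\partial\mathcal G(u)$ if and only if there is $\z\in Z$ such that
\begin{gather}
\A^*\z=v,\qquad\z\in\partial_\xi f(x,\mu^a)\ \text{ a.e.},\qquad\tz\cdot\mu^s=f^0(x,\mu^s);\label{eq:G1}\\
\tz\cdot\A^sw\le f^0(x,\A^sw)\qquad\text{for all }w\in\BVA(S).\label{eq:G2}
\end{gather}
\item[(ii)] Suppose that $\psi$ is bounded and $f(\cdot,\xi)$ is lower semicontinuous on $S$ for each $\xi$. Then $\mathcal G$ is lower semicontinuous and $\fb(x,\cdot)=f(x,\cdot)$ for a.e.\ $x$. In {\rm(i)}, condition \eqref{eq:G2} may be replaced by the existence of a pairing representative with
\begin{equation}\label{eq:G3}
\tz(x)\in\partial_\xi f^0(x,0)\qquad\text{for every }x\in S.
\end{equation}
\item[(iii)] If in addition $f^0$ is continuous, then \eqref{eq:G2} may be omitted, and $\mathcal G$ equals $\mathcal F_{\mathcal N}$ or $\mathcal F_h$, respectively.
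\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1.} We prove (i). Assume \eqref{eq:G1} and \eqref{eq:G2}. For $u'\in h+\BVA(S)$, we use \eqref{eq:green} and compare the absolutely continuous and singular parts separately to get
\[
\langle v,u'-u\rangle=\int_S\tz\cdot d(\A_hu'-\mu)\le\mathcal G(u')-\mathcal G(u).
\]
Conversely, let $v\in\partial\mathcal G(u)$. Apply Lemma \ref{lem:measures} to $E(\sigma)=\int_Sf(x,\sigma+q\LN)$ and $w_0=u-h$. Taking $\sigma\in L^1$ in \eqref{eq:perturb} gives $\z\in\partial_\xi f(x,\mu^a)$ a.e. The measure $\chi_B\A^sw$ is also an admissible $\sigma$, since it is the restriction of $\A w$ to a Borel set. By subadditivity of $f^0$,
\[
\int_B\tz\cdot d\A^sw\le E(\A w_0+\chi_B\A^sw)-E(\A w_0)\le\int_Bf^0(x,\A^sw),
\]
which is \eqref{eq:G2}. Finally, $\mu^s=\A^sw_0$, and $\sigma=-\chi_B\mu^s$ gives $\int_B\tz\cdot d\mu^s\ge\int_Bf^0(x,\mu^s)$. This completes \eqref{eq:G1}.

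{\bf Step 2.} Under the assumptions of (ii), we write $f$ as a countable supremum with smooth slopes. Fix $x_0\in S$, a vector $\zeta$ in the interior of the domain of $f^*(x_0,\cdot)$, and $\beta>f^*(x_0,\zeta)$. Put $g(x,\xi)=f(x,\xi)-\zeta\cdot\xi+\beta$. Then $g(x_0,\cdot)$ is positive and tends to $+\infty$ at infinity, while $g(x,0)\le C:=\sup\psi+|\beta|$. Choose $R$ with $g(x_0,\xi)>C$ for $|\xi|=R$. The function $g$ is jointly lower semicontinuous, because it is uniformly Lipschitz in $\xi$. So for $x$ near $x_0$ we have $g>0$ for $|\xi|\le R$ and $g>C$ for $|\xi|=R$. By convexity, $g(x,\cdot)>0$ on $\R^k$ for these $x$. Hence
\begin{equation}\label{eq:minorant}
\eta(x)(\zeta\cdot\xi-\beta)-(1-\eta(x))\psi(x)\le f(x,\xi)\qquad\text{on }S\times\R^k
\end{equation}
for every $\eta\in C_c^\infty(O;[0,1])$ supported close enough to $x_0$.

The domain of $f^*(x_0,\cdot)$ has nonempty interior. Therefore $f(x_0,\xi)$ is the supremum of $\zeta\cdot\xi-\beta$ over rational pairs $(\zeta,\beta)$ as above. Fix a countable family of cut-off functions which contains, for each point, functions equal to $1$ there with arbitrarily small support. Enumerate the minorants \eqref{eq:minorant} with rational $(\zeta,\beta)$ and $\eta$ in this family. We obtain
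\[
f(x,\xi)=\sup_n[\zeta_n(x)\cdot\xi-b_n(x)]\qquad\text{on }S\times\R^k,
\]
with $\zeta_n\in C_c^\infty(O;\R^k)$ and $b_n$ integrable. Since $f^*(\cdot,\zeta_n)\le b_n$, Proposition \ref{prop:fbar}(a) gives $\fb(x,\cdot)=f(x,\cdot)$ for a.e.\ $x$.

{\bf Step 3.} Let $\K_0$ be the convex set of $\z\in C_c^\infty(O;\R^k)$ such that $\z|_\Omega\in\K$ and $\z(x)\in\partial_\xi f^0(x,0)$ for all $x\in S$. With $J$ as in \eqref{eq:J}, we claim that
\begin{equation}\label{eq:smoothdual}
\mathcal G(h+w)=\sup_{\z\in\K_0}\big\{\langle w,\A^*\z\rangle-J(\z)\big\}\qquad\text{for all }w\in H.
\end{equation}
For $w\in\BVA(S)$, the inequality $\ge$ follows from the definition of $\K_0$, and $\le$ follows from Step 2 and Lemma \ref{lem:sup}. For other $w$ both sides are infinite, since $\K_0$ contains all test fields bounded by $c$ and $J$ is bounded on them. In particular, $\mathcal G$ is lower semicontinuous.

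By \eqref{eq:smoothdual}, the conjugate of $\mathcal G(h+\cdot)$ is the lower semicontinuous envelope of the function $v\mapsto\inf\{J(\z):\z\in\K_0,\ \A^*\z=v\}$, which is convex and bounded below. So if $v\in\partial\mathcal G(u)$, there are $\z_j\in\K_0$ with
\[
\A^*\z_j\to v\ \text{ in }H,\qquad\limsup_jJ(\z_j)\le\langle v,u-h\rangle-\mathcal G(u).
\]
These fields are bounded by $M$ on $S$. Both properties survive passing to subsequences and to convex combinations of tails. By Mazur's lemma we may thus assume that $\z_j\to\z$ a.e. Then $\z\in Z$, $\A^*\z=v$, and $(\z_j)$ is an approximating sequence for $\z$. Since $\partial_\xi f^0(x,0)$ is closed and convex, Theorem \ref{thm:rep} gives a representative satisfying \eqref{eq:G3}. By Fatou's lemma, $J(\z)\le\langle v,u-h\rangle-\mathcal G(u)$. By \eqref{eq:green}, this reads
\[
\int_Sf(x,\mu)+\int_\Omega f^*(x,\z)\,dx\le\int_S\tz\cdot d\mu.
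\]
Together with Young's inequality and \eqref{eq:G3}, it forces \eqref{eq:G1}. Conversely, \eqref{eq:G3} implies \eqref{eq:G2}. This proves (ii).

{\bf Step 4.} Let $f^0$ be continuous. The inclusion in \eqref{eq:G1} implies $\z\in\K$, so \eqref{eq:G2} holds by Remark \ref{rem:usc}. The same remark and $\fb\le f$ show that the relaxed functional is at most $\mathcal G$. The reverse inequality holds because $\mathcal G$ is a lower semicontinuous minorant of $F_{\mathcal N}$, respectively $F_h$.
\end{proof}

In case (ii), \cite[Theorem 3.2]{Brezis} gives a unique flow for every $u_0\in H$, described by \eqref{eq:G1} and \eqref{eq:G3} in terms of $f$ alone. This covers all the continuous Lagrangians of \cite{GM} with condition (A2) removed. Part (iii), with the boundary condition rewritten as in Example \ref{ex:bc}, contains the Neumann and Dirichlet theorems of \cite{GM}.

\begin{example}\label{ex:cont}
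Condition \eqref{eq:G2} cannot be omitted for continuous $f$. We use a type of Lagrangian familiar from relaxation theory, cf.\ \cite{BDM}. In setting (N), let $\Omega=(-1,1)\times(0,1)^{N-1}$, $m=1$, $\A=D$ and
\[
f(x,\xi)=\max\{|\xi|,\ 2|\xi|-|x_1|^{-1/2}\},
\]
with $f=|\xi|$ for $x_1=0$. Then $f$ is continuous, and $f^0=|\xi|$ on $\{x_1=0\}$. Let $u\in W^{1,1}(\Omega)$ have gradient $|x_1|^{-1/2}\chi_{\{|x_1|<1/2\}}e_1$. The field $\z=2(1-|x_1|)e_1\in X_2^0(\Omega)$ satisfies \eqref{eq:G1} with $v=2\sign x_1$. However, for $w=\chi_{\{x_1>0\}}$,
\[
\mathcal G(u+w)-\mathcal G(u)=1<2=\langle v,w\rangle,
\]
so $v\notin\partial\mathcal G(u)$. The operator defined by \eqref{eq:G1} alone thus strictly contains the maximal monotone operator $\partial\mathcal G$, and is not monotone.
\end{example}

We finish by showing that every convex, local, lower semicontinuous energy of linear growth is an integral functional, provided a general reference measure is allowed. For $m=1$ and $\A=D$ this is due to Bouchitt\'e and Dal Maso \cite{BDM}.

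\begin{theorem}\label{thm:local}
In setting {\rm(N)}, let $\Phi(w,\cdot)$ be a finite signed Borel measure on $\Omega$ for each $w\in\BVA(\Omega)$. Suppose that for every Borel set $B\subset\Omega$ the functional $\Phi(\cdot,B)$ is convex and
\[
-\int_B\psi\,dx\le\Phi(w,B)\le\int_B\psi\,dx+M|\A w|(B).
\]
Suppose also that $\Phi(\cdot,\Omega)$, extended by $+\infty$, is lower semicontinuous on $H$. Then there are a finite Borel measure $\lambda\ge0$ and a Borel function $g:\Omega\times\R^k\to\R$, convex and $M$-Lipschitz in $\xi$, such that for all $w$ and $B$
\begin{equation}\label{eq:local}
\Phi(w,B)=\int_Bg\Big(x,\frac{d\A w}{d\lambda}\Big)\,d\lambda+\int_Bg^0(x,\A^s_\lambda w).
\end{equation}
Here $\A^s_\lambda w$ is the singular part of $\A w$ with respect to $\lambda$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Consider simple functions $\mathbf w=\sum_i\chi_{B_i}w_i$ from $\Omega$ to the vector space $\BVA(\Omega)$, where $(B_i)$ is a finite Borel partition. Put $\Psi(\mathbf w)=\sum_i\Phi(w_i,B_i)$ and $T\mathbf w=\sum_i\chi_{B_i}\A w_i$. Then $\Psi$ is convex and $T$ is linear. By convexity and the upper bound,
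\[
\Psi(\mathbf w+\mathbf w')-\Psi(\mathbf w)\le\lim_{t\to\infty}\frac{\Psi(\mathbf w+t\mathbf w')-\Psi(\mathbf w)}t\le M\|T\mathbf w'\|.
\]
Hence $E(\sigma)=\inf_{\mathbf w}\{\Psi(\mathbf w)+M\|\sigma-T\mathbf w\|\}$ is a convex $M$-Lipschitz function on $\mathcal M(\Omega)$ with $E\circ T=\Psi$.

{\bf Step 2.} A proper, convex, lower semicontinuous functional on $H$ is the supremum of its supporting affine functions. By separability, countably many of them suffice. So there are subgradients $v_n$ of $\Phi(\cdot,\Omega)$ at points $u_n$ with
\begin{equation}\label{eq:support}
\Phi(w,\Omega)=\sup_n\big[\Phi(u_n,\Omega)+\langle v_n,w-u_n\rangle\big]\qquad\text{for }w\in\BVA(\Omega).
\end{equation}
Let $\z_n$ be the field given by Lemma \ref{lem:measures} for $(u_n,v_n)$, with $|\tz_n|\le M$. Take $\sigma=\chi_B\A(w-u_n)$ in \eqref{eq:perturb} and use $E\circ T=\Psi$. We get
\begin{equation}\label{eq:below}
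\Phi(w,\cdot)\ge\tz_n\cdot\A w-\beta_n,\qquad\text{where }\beta_n=\tz_n\cdot\A u_n-\Phi(u_n,\cdot).
\end{equation}
Choose a finite measure $\lambda\ge\psi\LN$ such that $\beta_n=b_n\lambda$ for all $n$, with real-valued Borel $b_n$. By \eqref{eq:below} with $w=0$, we may assume $b_n\ge-1$. Put $g(x,\xi)=\sup_n[\tz_n(x)\cdot\xi-b_n(x)]$.

As in the proof of Lemma \ref{lem:sup}, the right-hand side of \eqref{eq:local} is the least measure above all the measures $\tz_n\cdot\A w-\beta_n$. By \eqref{eq:below} it is at most $\Phi(w,\cdot)$. By \eqref{eq:green} and \eqref{eq:support}, its value on $\Omega$ is at least $\Phi(w,\Omega)$. The two measures therefore coincide.
\end{proof}

\end{document}
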